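\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\eqto}{\mathrel{\stackrel{\sim}{\to}}}

\title{On $[A,A]/[A,[A,A]]$ and on the skew-symmetry\\ of nested commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A_n$ be the free associative algebra with $n$ generators. Feigin and
Shoikhet proved that $[A_n,A_n]/[A_n,[A_n,A_n]]$ is isomorphic to the space
of closed polynomial forms of positive even degree on $\C^n$. We give a
short elementary proof, in which the inverse map is written down explicitly.
It rests on the fact that a certain nested commutator of $2k$ elements of
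an associative algebra is skew-symmetric modulo triple commutators.
\end{abstract}

\section*{Introduction}

Let $A$ be an associative algebra, and put
$$L_2=[A,A],\qquad L_3=[A,[A,A]],\qquad K=A\cdot L_3\cdot A.$$
For the free algebra $A=A_n$, Feigin and Shoikhet [FS] introduced a
homomorphism $\varphi$ from $A$ to the algebra of even polynomial forms on
$\C^n$ with the product $\alpha*\beta=\alpha\wedge\beta+d\alpha\wedge d\beta$.
Their main theorem [FS, Section 2.2] is the following.

\begin{theorem}
For every $n$, the map $\varphi$ induces an isomorphism
$$[A_n,A_n]/[A_n,[A_n,A_n]]\eqto
\Omega^2_{closed}(\C^n)\oplus\Omega^4_{closed}(\C^n)\oplus\cdots.$$
\end{theorem}

The difficulty lies in the injectivity. The proof in [FS] first computes
$A/K$ and shows that $[A,K]\subset L_3$. It then uses the vanishing of the
cyclic homology $HC_1(A_n)$, the classification of irreducible modules over
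the Lie algebra $W_n$ of polynomial vector fields, and the
Littlewood--Richardson rule. Dobrovolska, Kim and Ma [DKM] gave direct
proofs for $n=2,3$. Etingof's appendix to [DKM] treats a wider class of
algebras, by means of $A/K$, cyclic homology and pseudoregular dg algebras.
The survey [AE] also contains a proof, and singles out the injectivity as
the hardest part of the results of [FS] on $A/K$ and $L_2/L_3$.

Our proof uses no representation theory, no cyclic homology, and no
information about $A/K$. We consider the nested commutators
$$[a_1,a_2],\qquad [[a_1,a_2]a_3,a_4],\qquad
[[[a_1,a_2]a_3,a_4]a_5,a_6],\qquad\dots$$
Two identities in three letters show that, modulo $L_3$, each of them is
skew-symmetric in all of its arguments. The $k$-th one can therefore play
the role of $da_1\wedge\dots\wedge da_{2k}$ inside $L_2/L_3$, and this gives
the inverse of $\varphi$.

The closest earlier argument is in Section 4.3 of the paper [BEJKL] of
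Bhupatiraju, Etingof, Jordan, Kuszmaul and Li. They observe that
$[a,[b,c]z]$ is skew-symmetric in $a,b,c$ modulo $L_3$, and they map odd
forms onto $L_2/L_3$ in order to bound its torsion over $\mathbb{Z}$. The
idea of such a map is theirs and Etingof's. Their construction relies on the
inclusion $[A,K]\subset L_3$ and on the descriptions of $A/K$ and
$A/(K+L_2)$, and they quote the theorem above for the ranks. Arbesfeld and
Jordan [AJ, Section 5.1] deduce the skew-symmetry of $[a[b,c],e]$ in all four
arguments from the theorem. The skew-symmetry of a product of commutators
modulo the larger space $K$ is classical, see [KR]. What we add is that the
skew-symmetry modulo $L_3$ can be proved first, for nested commutators of
every length, and that it replaces all the other ingredients.

The paper is arranged as follows.

In Section 1 we prove the theorem, assuming the skew-symmetry (Lemma 1.2).

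In Section 2 we prove Lemma 1.2, which completes the proof.

In Section 3, which is not needed for the theorem, we recover the results
of [FS] on the ideal $K$ and give two examples.

\section{The isomorphism
$[A_n,A_n]/[A_n,[A_n,A_n]]\simeq\Omega^{even+}_{closed}$}

Let $V$ be the span of the generators, so that $A=A_n=T(V)$. Let
$\Omega=S(V)\otimes\Lambda(V)$ be the algebra of polynomial forms on
$V^*=\C^n$, and let $\Omega^{even+}_{closed}$ be the space of closed forms in
$\Omega^2\oplus\Omega^4\oplus\cdots$. We omit the sign $\wedge$, and we write
$\equiv$ for congruence modulo $L_3$.

We use two standard facts: the space $S^m(V)$ is spanned by the powers
$v^m$, $v\in V$; and a closed polynomial form of positive degree is exact
(the Poincar\'e lemma). Thus $\C$ may be replaced by any field of
characteristic zero.

\subsection{The map $\varphi$}

We recall the construction of [FS]. The product
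$\alpha*\beta=\alpha\beta+d\alpha\,d\beta$ on even forms is associative,
since both $(\alpha*\beta)*\gamma$ and $\alpha*(\beta*\gamma)$ are equal to
$$\alpha\beta\gamma+d\alpha\,d\beta\,\gamma+d\alpha\,\beta\,d\gamma
+\alpha\,d\beta\,d\gamma.$$
Denote the resulting algebra by $\Omega^{even}_*$, and let
$\varphi\colon A\to\Omega^{even}_*$ be the homomorphism which is the identity
on $V$. Since odd forms anticommute,
\begin{equation}\label{phi}
\varphi(v^m)=v^m\quad(v\in V),\qquad
\varphi([a,b])=2\,d\varphi(a)\,d\varphi(b)\quad(a,b\in A).
\end{equation}
The second formula gives $\varphi(L_2)\subset\Omega^{even+}_{closed}$, and
then $\varphi(L_3)=0$. So $\varphi$ induces a map
$L_2/L_3\to\Omega^{even+}_{closed}$, which we also denote by $\varphi$.

\subsection{Nested commutators}

For $a_1,\dots,a_{2k}\in A$ define an element of $L_2$ by
$$\langle a_1,a_2\rangle=[a_1,a_2],\qquad
\langle a_1,\dots,a_{2k}\rangle
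=[\,\langle a_1,\dots,a_{2k-2}\rangle\cdot a_{2k-1},\ a_{2k}\,].$$
If $\alpha$ is a closed even form, then
$d(\alpha*\beta)=\alpha\,d\beta$. Hence (\ref{phi}) gives, by induction on $k$,
\begin{equation}\label{phibr}
\varphi(\langle a_1,\dots,a_{2k}\rangle)
=2^k\,d\varphi(a_1)\cdots d\varphi(a_{2k}).
\end{equation}

\begin{lemma}
In any associative algebra, $\langle a_1,\dots,a_{2k}\rangle$ is
skew-symmetric in $a_1,\dots,a_{2k}$ modulo $L_3$.
\end{lemma}

The proof is given in Section 2. The lemma yields a rule for taking a
commutator out of the first argument.

\begin{corollary}
For any $p,q,u,w,a_2,\dots,a_{2k}\in A$,
\begin{equation}\label{rule}
\langle\, p[u,w]q,\ a_2,\dots,a_{2k}\rangle\equiv
\langle\, qp,\ u,w,a_2,\dots,a_{2k}\rangle .
\end{equation}
\end{corollary}

\begin{proof}
A nested commutator lies in $L_3$ if its last argument lies in $L_2$. By the
lemma, the same is true for the first argument. As
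$p[u,w]q-[u,w]qp\in L_2$, the left side of (\ref{rule}) is congruent to
$\langle [u,w]qp,a_2,\dots,a_{2k}\rangle$. By definition, this is
$\langle u,w,qp,a_2,\dots,a_{2k}\rangle$. Now permute the first three
arguments cyclically.
\end{proof}

\subsection{The main theorem}

\begin{theorem}
The map $\varphi\colon L_2/L_3\to\Omega^{even+}_{closed}$ is an isomorphism.
\end{theorem}

Let $\sigma\colon S(V)\to A$ be the symmetrization map, so that
$\sigma(v^m)=v^m$. By Lemma 1.2, the formula
$$\psi(f\,dv_1\cdots dv_{2k-1})
=2^{-k}\,\langle\sigma(f),v_1,\dots,v_{2k-1}\rangle,
\qquad f\in S(V),\ v_i\in V,$$
defines a linear map $\psi\colon\Omega^{odd}\to L_2/L_3$. The theorem is a
consequence of three properties of this map.

\begin{lemma}
{\rm(i)} $\varphi\psi=d$;\quad {\rm(ii)} $\psi$ vanishes on exact forms;\quad
{\rm(iii)} $\psi$ is surjective.
\end{lemma}

\begin{proof}
(i) It suffices to check this for $f=v^m$, where it follows from (\ref{phi})
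and (\ref{phibr}).

(ii) Exact odd forms are spanned by the forms
$v^m\,dv\,dv_2\cdots dv_{2k-1}$. The nested commutator
$\langle v^m,v,v_2,\dots,v_{2k-1}\rangle$ is zero, because $[v^m,v]=0$.

(iii) By the identity $[a,bc]=[ab,c]+[ca,b]$, the space $L_2$ is spanned by
the elements $\langle a,v_1\rangle$ with $a\in A$, $v_1\in V$. So it is
enough to show that the class of $\langle a,v_1,\dots,v_{2k-1}\rangle$ lies in
the image of $\psi$ for all $a\in V^{\otimes m}$, $k\ge1$ and $v_i\in V$. We use
induction on $m$.

Let $f$ be the image of $a$ in $S^m(V)$. If $m\le1$, then $a=\sigma(f)$. In
general $a-\sigma(f)$ lies in the kernel of $V^{\otimes m}\to S^m(V)$, so it is
a sum of terms $p[u,w]q$ with $u,w\in V$ and $qp\in V^{\otimes(m-2)}$. The
contribution of $\sigma(f)$ lies in the image of $\psi$ by definition. The
contribution of $p[u,w]q$ lies there by (\ref{rule}) and the induction
hypothesis.
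\end{proof}

\begin{proof}[Proof of the Theorem]
By the Poincar\'e lemma, an element of $\Omega^{even+}_{closed}$ has the form
$d\omega=\varphi(\psi(\omega))$ with $\omega$ odd. So $\varphi$ is surjective.

Suppose that $\xi\in L_2/L_3$ and $\varphi(\xi)=0$. By (iii),
$\xi=\psi(\omega)$ for an odd form $\omega$. By (i), $d\omega=0$. Hence
$\omega$ is exact, and $\xi=0$ by (ii).
\end{proof}

\section{A proof of Lemma 1.2}

Here $A$ is any associative algebra. For $k=1$ there is nothing to prove.

\subsection{Four arguments}

The expression $\langle a,b,c,e\rangle=[[a,b]c,e]$ is skew-symmetric in $a,b$.
We use two identities, both checked by opening the brackets:
\begin{align}
[a,b]c+[a,c]b&=[ab,c]+[ac,b],\label{id1}\\
[zc,e]+[ze,c]&=[z,ce]+[[z,e],c].\label{id2}
\end{align}
The right side of (\ref{id1}) lies in $L_2$. Taking the commutator with $e$,
we get the skew-symmetry in $b,c$ modulo $L_3$. For $z=[a,b]$ the right side
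of (\ref{id2}) lies in $L_3$, which gives the skew-symmetry in $c,e$.
Adjacent transpositions generate the symmetric group, so the lemma holds for
$k=2$.

In particular $[[a,b]c,e]\equiv-[[a,e]c,b]$, and the right side lies in $L_3$
when $b\in L_2$. The elements $[a,b]$ with $b\in L_2$ span $L_3$. Therefore
\begin{equation}\label{stable}
[L_3\cdot A,\,A]\subset L_3 .
\end{equation}

\subsection{The general case}

Let $k\ge3$ and $y=\langle a_1,\dots,a_{2k-4}\rangle\, a_{2k-3}$. Then
$$\langle a_1,\dots,a_{2k}\rangle
=[\,\langle a_1,\dots,a_{2k-2}\rangle\, a_{2k-1},\ a_{2k}\,]
=\langle y,a_{2k-2},a_{2k-1},a_{2k}\rangle .$$
Modulo $L_3$, the middle expression is skew-symmetric in
$a_1,\dots,a_{2k-2}$, by induction and (\ref{stable}). The last expression is
skew-symmetric in $a_{2k-2},a_{2k-1},a_{2k}$, by the case $k=2$. This covers
all adjacent transpositions.

This proves Lemma 1.2, and with it Theorem 1.3.\qed

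\section{The ideal $K$, and examples}

\subsection{The quotient $A_n/K$}

Let $A=A_n$ again. The following results of [FS] were not used above. They
come out of the same argument.

\begin{proposition}
{\rm(i)} $L_2\cap K=L_3$; in particular, $[A,K]\subset L_3$.

{\rm(ii)} The map $\varphi$ induces an isomorphism of algebras
$A/K\eqto\Omega^{even}_*$.
\end{proposition}

\begin{proof}
The homomorphism $\varphi$ vanishes on $L_3$, hence on $K$. So (i) follows
from Theorem 1.3.

For (ii), let the empty nested commutator be $1$. By Lemma 1.2, the formula
$$\chi(f\,dv_1\cdots dv_{2k})=2^{-k}\,\sigma(f)\,\langle v_1,\dots,v_{2k}\rangle$$
defines a linear map $\chi\colon\Omega^{even}\to A/K$. By (\ref{phi}) and
(\ref{phibr}), $\varphi\chi$ is the identity. It remains to show that $\chi$
is surjective. Commutators are central in $A/K$, so in this algebra
$$p[u,w]q\,\langle v_1,\dots,v_{2k}\rangle
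=pq\,\langle v_1,\dots,v_{2k},u,w\rangle .$$
The induction from Lemma 1.3(iii), with this equality in place of
(\ref{rule}), shows that every element $a\,\langle v_1,\dots,v_{2k}\rangle$
lies in the image of $\chi$. Now take $k=0$.
\end{proof}

\begin{remark}
The inclusion $[A,K]\subset L_3$ and the isomorphism (ii) are the two facts
from which the $W_n$-action on the quotients of the lower central series is
constructed in [FS, Section 4.1].
\end{remark}

\subsection{Examples}

\begin{example}
Consider $[x_1x_2x_3,x_4]$. Modulo $L_2$, the word $x_1x_2x_3$ is equal to
$\sigma(x_1x_2x_3)+\frac12[x_1,x_2]x_3$. Hence the class of
$[x_1x_2x_3,x_4]$ in $L_2/L_3$ is
$$\langle\sigma(x_1x_2x_3),x_4\rangle+\tfrac12\langle x_1,x_2,x_3,x_4\rangle
=2\,\psi(x_1x_2x_3\,dx_4+x_1\,dx_2\,dx_3\,dx_4).$$
It corresponds to the closed form
$2\,d(x_1x_2x_3)\,dx_4+2\,dx_1\,dx_2\,dx_3\,dx_4$.
\end{example}

\begin{example}
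Feigin and Shoikhet point out that the wedge product of closed forms makes
$L_2/L_3$ a commutative algebra, although this is not apparent from the
definition of $L_2/L_3$. By (\ref{phibr}), this product is the concatenation
of nested commutators:
$$\langle a_1,\dots,a_{2k}\rangle\cdot\langle b_1,\dots,b_{2l}\rangle
=\langle a_1,\dots,a_{2k},b_1,\dots,b_{2l}\rangle .$$
In particular, the product of the classes of $[a,b]$ and $[c,e]$ is the class
of $[[a,b]c,e]$; compare [AJ, Section 5.1].
\end{example}

\end{document}
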